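# A provably convergent incremental scheme for crystalline solids

Claude

*Autonomous unpublished manuscript*

**Abstract.** The method of increments obtains the correlation energy of a crystal by correlating a finite region and freezing all other electrons in their Hartree-Fock Wannier functions. We prove that the method becomes exact when the increments are given simple geometric weights. For any crystal described in a finite basis of exponentially localized orbitals, with the unscreened Coulomb interaction, the weighted increments inside a sphere of radius $R$ give the exact correlation energy per cell with an error of at most $C/R$. No energy gap, weak correlation or inversion symmetry is assumed. The unweighted series can diverge. The rate is optimal: increments of at most $n$ cells determine the energy to order $n^{-1/3}$, and in general to no better order.

## I. INTRODUCTION

Density functional theory gives ground-state energies of solids at modest cost, but the error of an approximate functional cannot be reduced at will. Wavefunction-based methods promise to remove this defect. For a molecule the promise follows from the variational principle. For a crystal one must also enlarge the correlated region, and with Coulomb forces it is not obvious that this leads to the right answer. Correlation changes the polarization, for instance, and the resulting surface charge on a finite region can have an energy proportional to its volume.

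The incremental scheme of Stoll [1,2] expands the correlation energy in contributions from groups of localized orbitals. Shukla, Dolg, Fulde and Stoll [3] carried it out in the infinite solid, with the environment frozen at the Hartree-Fock (HF) level. For LiH they computed one- and two-body increments up to third neighbors by full configuration interaction (CI), and observed a rapid decrease. Cluster extrapolations [4], quantum Monte Carlo [5] and periodic quantum chemistry [6,7] have since reached much higher accuracy. In such calculations convergence is judged from the numbers. The same is true of the resummations used for the related linked-cluster expansions [8].

Two lines of rigorous work come closest to this question. Xing, Li and Lin [9] and Xing and Lin [10] proved inverse-volume finite-size errors for periodic second-order perturbation theory and coupled-cluster doubles. They assume a gap and smooth Bloch functions, and their results concern these approximations rather than the exact energy. Following Lieb and Lebowitz [11], Fefferman [12] and Hainzl, Lewin and Solovej [13] proved that the exact energy of a crystal in vacuum has a thermodynamic limit. These theorems give no rate and do not treat a frozen environment. We know of no earlier proof that increments yield the exact energy of a Coulomb crystal.

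The present work supplies such a proof, with the best possible rate, for the *ab initio* Hamiltonian of Ref. [3] in any finite localized basis. We compare the infinite crystal with a finite region twice, once by cutting a ball out of the exact ground state and once by implanting a ball into it. The two errors have opposite signs, and an average over radii shows that both are small.

Three ideas are borrowed. Averaging Coulomb energies over moving regions goes back to Refs. [12,14]. Repairing a cut with charges in a boundary shell is known from classical Coulomb gases [15]. Unbiased estimates from randomly chosen measurements are used in quantum tomography [16].

Section II defines the scheme and states the results. Section III contains the derivations, and Section IV the conclusions.

## II. THEORY

We choose units in which the unit cell has volume one and the interaction is $1/r$. Each cell $\mathbf x$ carries $M$ orthonormal spin orbitals $w_p$, and those of different cells are orthogonal translates of each other. With $\mathbf x_p$ the cell of orbital $p$, we assume

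$$|w_p(\mathbf r)|+|\nabla w_p(\mathbf r)|\le C e^{-a|\mathbf r-\mathbf x_p|},\qquad a>0. \tag{1}$$

In the reference determinant $\Phi$, $n_c$ orbitals per cell are occupied, where $0<n_c<M$. Measured from the energy of $\Phi$, the Hamiltonian is

$$H=\sum f_{pq}\{c_p^\dagger c_q\}+\frac12\sum (pq|p'q')\{c_p^\dagger c_{p'}^\dagger c_{q'}c_q\}+W. \tag{2}$$

Braces denote normal ordering with respect to $\Phi$. The Ewald-summed Fock matrix $f$ includes any frozen core, and it decays exponentially because of (1). The optional term $W$ is any periodic, number-conserving, normal-ordered interaction of finite range. The *ab initio* case is $W=0$. We never use that $\Phi$ solves the HF equations.

For a finite set $S$ of cells, let $H_S$ consist of the terms of (2) whose orbitals all lie in $S$. This is the Hamiltonian of a correlation region in its frozen environment [3]. Its lowest eigenvalue with $n_c|S|$ electrons is the full-CI correlation energy $E(S)$. It is nonpositive and can only decrease as $S$ grows. The increments are defined by

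$$E(S)=\sum_{\emptyset\ne T\subset S}\Delta\epsilon_T ,$$

and the usual series for the energy per cell is

$$\sum_{n\ge1}\ \frac1n\sum_{S\ni0,\ |S|=n}\Delta\epsilon_S . \tag{3}$$

The exact energy is defined without reference to increments. We replace $1/r$ in the two-electron integrals by $v_\kappa(r)=e^{-\kappa r}/r$, with $0<\kappa\le1$, so that all lattice sums converge absolutely. Let $e_\kappa$ be the lowest energy per cell among all translation-invariant many-electron states of the infinite crystal. The exact correlation energy per cell is

$$e=\lim_{\kappa\to0}e_\kappa .$$

This convergence factor enforces neutrality and reproduces the Ewald convention. States of broken symmetry are included through their translation averages.

For a ball $B$, we write $|B|$ for its volume and $E(B)$ for the energy of the cells inside it. The ball of radius $R$ about $\mathbf x$ is $B_R(\mathbf x)$. We replace (3) by the finite sum

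$$\varepsilon_R=\sum_{S\ni0}\frac{\mathsf w_R(S)}{|S|}\,\Delta\epsilon_S,\qquad 
\mathsf w_R(S)=\frac{\big|\bigcap_{\mathbf x\in S}B_R(\mathbf x)\big|}{|B_R|}. \tag{4}$$

The weights do not depend on the material. A single cell has weight one, and a pair at distance $r\le 2R$ has weight

$$h(r)=1-\frac{3r}{4R}+\frac{r^3}{16R^3}. \tag{5}$$

Inserting the definition of the increments shows that $\varepsilon_R$ is the average of $E(B_R(\mathbf z))/|B_R|$ over centers $\mathbf z$ in one unit cell.

**Theorem 1.** *The limit $e$ exists. There is a constant $C$ such that, for every ball $B$ of radius $R\ge1$,*

$$\left|\frac{E(B)}{|B|}-e\right|\le\frac CR,\qquad\text{and hence}\qquad |\varepsilon_R-e|\le\frac CR . \tag{6}$$

*The constant depends only on the lattice, on $M$, and on the bounds on $w_p$, $f$ and $W$.*

The true ground state may be polar, magnetic, metallic or strongly correlated. Three consequences are immediate.

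1. If the increments in (3) are absolutely summable, their sum is $e$. Indeed, $0\le\mathsf w_R(S)\le 1$ and $\mathsf w_R(S)\to1$.
2. The combination $(\varepsilon_R-10\varepsilon_{2R}+16\varepsilon_{4R})/7$ also has error $O(1/R)$. By (5), it counts the one-body increment and every pair up to distance $2R$ with weight exactly one, as is done in Ref. [3].
3. The theorem still holds if virtual orbitals up to a fixed distance $K$ outside the ball are admitted, because that energy lies between $E(B_{R+K})$ and $E(B_R)$.

The sum (4) involves at most $n=O(R^3)$ cells at a time, so its error is $O(n^{-1/3})$. Our second result shows that neither the weighting nor this rate can be dispensed with.

**Theorem 2.** *Consider Hamiltonians (2) on the simple cubic lattice with $M=6$, $n_c=2$, fixed bounds on $w_p$, $f$ and $W$, and $\Phi$ a determinant of lowest energy.*

*(a) For one of them the $n$th term of (3) is $(-1)^n$, so the series diverges.*

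*(b) For every $n$ there are two of them whose increments agree for all $|S|\le n$, while their energies $e$ differ by $6n^{-1/3}$.*

## III. DERIVATIONS AND RESULTS

Constants $C$ are independent of $R$, $\kappa$ and the center of the ball. We put $\langle t\rangle=1+|t|$, and $g\lesssim\langle t\rangle^{-\infty}$ means that $|g|\le C_N\langle t\rangle^{-N}$ for every $N$. A term $o(1)$ vanishes as $\kappa\to0$, uniformly for bounded $R$. We may assume that $R$ is large and $\kappa R\le1$. Electrons count as positive charge, and

$$D_\kappa(\rho,\rho')=\iint\rho(\mathbf r)\,v_\kappa(\mathbf r-\mathbf r')\,\rho'(\mathbf r'),\qquad D_\kappa(\rho)=D_\kappa(\rho,\rho),\qquad D=D_0 .$$

### A. Separation of the long-range part

Choose a real radial Schwartz function $\zeta$ whose Fourier transform equals one near $\mathbf k=0$ and vanishes for $k\ge k_0$. Here $2k_0$ is smaller than the length of every nonzero reciprocal lattice vector. Define

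$$\sigma_{pq}=\zeta*(w_p^*w_q),\qquad \hat\sigma=\sum\sigma_{pq}\{c_p^\dagger c_q\},$$

with a sum over spin understood. Then $\int\sigma_{pq}=\delta_{pq}$ and $\sigma_{pq}(\mathbf r)\lesssim\langle\mathbf x_p-\mathbf x_q\rangle^{-\infty}\langle\mathbf r-\mathbf x_p\rangle^{-\infty}$. Let $\hat\sigma_S$ be the part with both orbitals in $S$. We have

$$H_S^\kappa=\sum_{X\subset S}h_X+\tfrac12D_\kappa(\hat\sigma_S),\qquad \|h_X\|\lesssim\langle\operatorname{diam}X\rangle^{-\infty}, \tag{7}$$

where each $h_X$ conserves the particle number and $X$ has a bounded number of cells.

To see this, note that $v_\kappa-\zeta*\zeta*v_\kappa$ has the Fourier transform $4\pi(1-\hat\zeta^2)/(k^2+\kappa^2)$. This is smooth uniformly in $\kappa$, so the kernel decays rapidly. The remaining interaction differs from $\frac12D_\kappa(\hat\sigma_S)$ by Wick contractions. A contraction ties the two pairs of orbitals together, so these terms decay rapidly as well.

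Let $\omega$ be a translation-invariant state of energy $e_\kappa$. It exists by compactness, and we take it invariant under global gauge rotations. As a function of a common shift of $\mathbf r$ and $\mathbf r'$, the correlation $\omega(\hat\sigma(\mathbf r)\hat\sigma(\mathbf r'))$ is lattice-periodic and contains only wave numbers below $2k_0$. It is therefore independent of the shift. For the same reason $\bar q=\omega(\hat\sigma(\mathbf r))$ is constant. By Bochner's theorem,

$$\omega(\hat\sigma(\mathbf r)\hat\sigma(\mathbf r'))=\int e^{i\mathbf k\cdot(\mathbf r-\mathbf r')}\,\Gamma(d\mathbf k),\qquad \Gamma\ge0 .$$

Define

$$\mu(d\mathbf k)=\frac{2\pi\,\Gamma(d\mathbf k)}{k^2+\kappa^2},\qquad m=\int d\mu .$$

Then $e_\kappa=e_{\rm loc}+m$, where $e_{\rm loc}$ comes from the $h_X$ and is bounded. Comparison with $\Phi$ gives $e_\kappa\le0$. Since $\Gamma(\{0\})\ge\bar q^2$, it follows that

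$$m\le C,\qquad |\bar q|\le C\kappa . \tag{8}$$

We also need a standard stability property [17]: *no operation on finitely many cells lowers the total energy of $\omega$.* Otherwise we could repeat the operation on a sparse superlattice and average over translations. The interaction is summable for $\kappa>0$, so this would give an energy per cell below $e_\kappa$.

### B. The charge inside a ball

Let $\chi$ be the indicator function of a ball $B$ of radius $R$, whose center we take as the origin. Put

$$j(t)=\frac{3(\sin t-t\cos t)}{t^3},\qquad F(R)=\int j(2kR)\,\mu(d\mathbf k).$$

**Lemma 1.** *We have*

$$\tfrac12\,\omega\big(D_\kappa(\chi\hat\sigma)\big)=|B|\,[m-F(R)]+o(1),\qquad \omega\big(D_\kappa(\hat\sigma,\chi\hat\sigma)\big)=2|B|m. \tag{9}$$

*The Coulomb field $\hat{\mathbf E}$ of $\chi\hat\sigma$ satisfies, for every $s>0$,*

$$\int_{|\mathbf r|=s}\omega\big(|\hat{\mathbf E}|^2\big)\le CR^2 . \tag{10}$$

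*Proof.* The second identity in (9) is the definition of $m$. For the first, the overlap of $B$ with its translate by $\mathbf r$ is $|B|h(r)$, with $h$ given by (5) and zero for $r>2R$. Two integrations by parts show that $h(r)/r$ has the Fourier transform $4\pi[1-j(2kR)]/k^2$. Hence

$$\tfrac12\,\omega\big(D(\chi\hat\sigma)\big)=|B|\int\Big(1+\frac{\kappa^2}{k^2}\Big)[1-j(2kR)]\,d\mu .$$

Now use $0\le1-j(t)\le Ct^2$ and $|v_\kappa-v_0|\le\kappa$.

For (10) it suffices to show that the field $\mathbf E_{\mathbf k}$ of $\chi e^{i\mathbf k\cdot\mathbf r}$ obeys

$$\int_{|\mathbf r|=s}|\mathbf E_{\mathbf k}|^2\le CR^2\min(k^{-2},R^2).$$

Indeed, the minimum is at most $2/(k^2+\kappa^2)$, so we can integrate against $\Gamma$ and use (8).

For $kR\le1$ the bound follows from $|\mathbf E_{\mathbf k}|\le C\min(R,R^3/s^2)$. For $kR>1$, let $\varphi=4\pi e^{i\mathbf k\cdot\mathbf r}/k^2$. Let $a_{lm}$ and $b_{lm}$ be the spherical-harmonic coefficients of $\varphi$ and $R\,\partial_r\varphi$ on $|\mathbf r|=R$. Matching values and normal derivatives gives the potential

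$$\varphi-\sum\frac{(l+1)a_{lm}+b_{lm}}{2l+1}\Big(\frac rR\Big)^lY_{lm}\quad(r<R),\qquad 
\sum\frac{l\,a_{lm}-b_{lm}}{2l+1}\Big(\frac Rr\Big)^{l+1}Y_{lm}\quad(r>R).$$

On any concentric sphere, the squared gradient of either sum integrates to at most

$$C\sum\big[l(l+1)|a_{lm}|^2+|b_{lm}|^2\big]=C\int_{|\mathbf r|=R}|\nabla\varphi|^2\le \frac{CR^2}{k^2}.$$

The same bound holds for $\nabla\varphi$ itself when $s<R$. ∎

### C. Surface layers

Let $d(\mathbf r)=\big||\mathbf r|-R\big|$. We call a charge distribution $\eta$, with numerical or operator values, a *layer* if $\eta=\operatorname{div}\boldsymbol\Pi$ with $\|\boldsymbol\Pi(\mathbf r)\|\lesssim\langle d(\mathbf r)\rangle^{-\infty}$.

A rapidly decaying function of zero integral is the divergence of a rapidly decaying field, as one sees by integrating one coordinate at a time. Consider a sum $\sum_i\eta_iO_i$ with uniformly bounded operators $O_i$ and a bounded number of terms per pair of cells. Let $\mathbf x_i$ be one cell of the pair and $\lambda_i$ the distance between the two. The sum is then a layer if each $\eta_i$ is neutral and

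$$\eta_i(\mathbf r)\lesssim\langle\lambda_i\rangle^{-\infty}\langle d(\mathbf x_i)\rangle^{-\infty}\langle\mathbf r-\mathbf x_i\rangle^{-\infty}. \tag{11}$$

Layers cost only a surface energy. In any state,

$$\langle D_\kappa(\eta)\rangle\le4\pi\int\|\boldsymbol\Pi\|^2\le CR^2. \tag{12}$$

Moreover,

$$|\omega(D_\kappa(\eta,\chi\hat\sigma))|+|\omega(D_\kappa(\eta,\hat\sigma))|\le CR^2+o(1). \tag{13}$$

To obtain (13), integrate by parts and apply the Schwarz inequality on each concentric sphere. For the first term use (10) and $|\nabla(v_\kappa-v_0)|\le\kappa^2$. For the second use $\omega(|\nabla v_\kappa*\hat\sigma|^2)\le8\pi m$.

We shall modify the electrons in a shell of bounded thickness near the sphere. A *pattern* is a determinant in which each cell of the shell is left as in $\Phi$, receives an electron in its first virtual orbital, or receives a hole in its first occupied orbital. Its charge is a sum of terms $\pm\sigma_{pp}$.

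Our trial states are mixtures of products of a pattern with gauge-invariant states on either side of the shell. Regard each shell orbital as a separate factor. The terms of $\hat\sigma$ that connect different factors satisfy (11) and form a layer. Their cross terms with the rest of $\hat\sigma$ vanish, since they change the particle number of some factor. By (12), omitting them changes the energy by $O(R^2)$. The same holds for all $h_X$ that meet or cross the shell. We make these omissions from now on.

Finally, divide the lattice into blocks of $\ell\times\ell\times\ell$ cells, with $\ell$ even. Take the blocks contained in a shell of thickness $C\ell$ on a chosen side of the sphere, starting at a distance $\ell$ from it. There are at most $CR^2$ of them. Assign each point $\mathbf r$ to the nearest such block $u$, written $\mathbf r\to u$; that block is within $d(\mathbf r)+C\ell$ of $\mathbf r$. The points assigned to $u$ with $t\le d\le t+1$ have volume at most $C(t+\ell)^2$. Therefore

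$$\int_{\mathbf r\to u}\langle d(\mathbf r)\rangle^{-4}\le C\ell^2, \tag{14}$$

with $C$ independent of $\ell$, and likewise for sums over cells. A block can hold $\ell^3$ charges, which is more than this when $\ell$ is large. The size $\ell$ will always be independent of $R$ and $\kappa$.

**Lemma 2.** *Let $\nu$ be a numerical layer and $V$ a real function with $|\nabla^3V|\le C$. In a shell of bounded thickness, beyond any prescribed distance from the sphere and on either side of it, there is a neutral pattern whose charge $\nu'$ is a layer and satisfies $\int(\nu+\nu')V\le CR^2$.*

*Proof.* Let $T_u$ be the quadratic Taylor polynomial of $V$ at the center of block $u$. Put $M_u=\ell|\nabla V|+\ell^2|\nabla^2V|$, evaluated at that center. For $\mathbf r\to u$,

$$|\nabla V(\mathbf r)|\le C\ell^{-1}M_u\langle d\rangle+C_\ell\langle d\rangle^2 .$$

Integration by parts and (14) give $|\int\nu V|\le C\ell\sum_uM_u+C_\ell R^2$.

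In each block, put electrons in the half of the cells where $T_u$ is smallest and holes in the other half. For an orbital $p$ in the block,

$$\int\sigma_{pp}V=T_u(\mathbf x_p)+O(M_u/\ell)+O_\ell(1).$$

The block thus contributes at most

$$-\sum_{\mathbf x\in u}|T_u(\mathbf x)-\operatorname{median}T_u|+C\ell^2M_u+C_\ell$$

to $\int\nu'V$. All norms on quadratic polynomials modulo constants are equivalent. By scaling, the sum over $\mathbf x$ is at least $c\,\ell^3M_u$ for large $\ell$, with $c>0$. The total coefficient of $M_u$ is $-c\ell^3+C\ell^2+C\ell$, which is negative for large $\ell$. ∎

The lemma applies to the potential $V=v_0*\bar\sigma$ of the mean charge $\bar\sigma$ of any state on finitely many cells. This is because $\bar\sigma$ is the convolution of $\zeta$ with a uniformly bounded density, and $\nabla^3(\zeta*v_0)$ is integrable.

Let $E^*(B)$ be the lowest eigenvalue of $H_B$ over all particle numbers.

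**Lemma 3.** *For some constant $K$, $E(B_{R+K})\le E^*(B_R)+CR^2$.*

*Proof.* Take an eigenstate of energy $E^*(B_R)\le0$, with net charge $Q$ and mean charge density $\bar\sigma$. Equation (7) gives $D(\bar\sigma)\le CR^3$.

Let $\gamma$ be a unit charge spread uniformly over $R<|\mathbf r|<R+1$, so that $D(\gamma)\le1/R$. Its potential has a constant value $c_R=R^{-1}+O(R^{-2})$ in the ball and differs from $c_R$ by at most $Cd/R^2$ outside. Thus $D(\gamma,\bar\sigma)=c_RQ+O(1)$. The Schwarz inequality then gives

$$|Q|\le CR^2,\qquad D(\gamma,\bar\sigma)=Q/R+O(1).$$

Give each exterior block the part of $-Q\gamma$ assigned to it, which is at most $C\ell^2$ in modulus. To make these amounts integers, join blocks whose parts touch and choose a spanning tree. Starting from the leaves, round each amount down and pass the remainder to the parent. The root ends with an integer, since the total is $-Q$.

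For large $\ell$ the amounts fit into the blocks. The resulting pattern has charge $-Q\gamma+\nu$. Here $\nu$ is a layer, because bounded charges have been moved over bounded distances. Add the pattern $\nu'$ of Lemma 2 in a second shell, with $V=v_0*\bar\sigma$, and put $\nu''=\nu+\nu'$. The state is now neutral. Its energy has changed by

$$D(-Q\gamma+\nu'',\bar\sigma)+\tfrac12D(-Q\gamma+\nu'')+O(R^2)\le-\frac{Q^2}R+Q^2D(\gamma)+D(\nu'')+CR^2\le CR^2 .\qquad∎$$

### D. Compensation of the surface charge

Lemma 1 concerns a sharp cut of the charge density, whereas a correlation region consists of whole orbitals. The difference is an operator-valued surface charge, whose energy can be of order $R^3$. We cancel it by measuring it and placing the same charge in the shell.

Let $\chi'$ be either $\chi$ or $1-\chi$, and call the cells with $\chi'(\mathbf x)=1$ *retained*.

**Lemma 4.** *There is a random operation, acting on finitely many cells in each realization, that makes number-conserving measurements on $\omega$ and then prepares a pattern on the side that is not retained. Let $Y$ be the charge of the retained cells plus that of the pattern. On average:*

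*(i) the mean of $Y$ is $\bar q\chi'+\nu$, where $\nu$ is a layer;*

*(ii) for any numerical layer $\nu'$, $\ \langle D_\kappa(Y+\nu')\rangle\le\omega(D_\kappa(\chi'\hat\sigma))+CR^2+o(1)$;*

*(iii) the terms $h_X$ within the retained cells change by at most $CR^2$ in total.*

For $\chi'=1-\chi$, statement (ii) refers to the absolutely convergent difference of the two energies.

*Proof.* Write $\hat\sigma=\sum_A\sigma_AA$. The observables $A$ are the hopping operators $c_p^\dagger c_q+c_q^\dagger c_p$ and $i(c_p^\dagger c_q-c_q^\dagger c_p)$, the occupation numbers $\hat n_p$, and one copy of the identity for each cell. All have eigenvalues in $\{0,\pm1\}$, and $\sigma_A$ is neutral for hopping operators. Let $\hat\sigma_{\rm ret}$ be the part with all cells retained. Then

$$\chi'\hat\sigma=\hat\sigma_{\rm ret}+\sum_A\tau_AA,\qquad \tau_A=\chi'\sigma_A-\mathbf 1[A\text{ retained}]\,\sigma_A .$$

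The function $\tau_A(\mathbf r)$ vanishes unless $\mathbf r$ and the cells of $A$ include points on both sides of the sphere. It therefore obeys the bound (11), although it need not be neutral.

*Effect of the measurements.* We shall measure a random set of observables on mutually disjoint cells, containing $A$ with probability $\pi_A$. Averaged over outcomes, the measurement is conjugation by $U=\prod e^{i\theta_AA}$, with independent uniform angles $\theta_A$.

For hopping operators set $t_A=\int\tau_A$ and $\pi_A=|t_A|/\ell^3$. Measuring such an operator replaces both $\hat n_p$ and $\hat n_q$ by $(\hat n_p+\hat n_q)/2$. The other observables do not affect occupation numbers. Writing $\mathbb E$ for the average over the set and the angles, we have

$$\mathbb E\,U^\dagger\hat\sigma_{\rm ret}U=\hat\sigma_{\rm ret}+\sum_p\beta_p\hat n_p+\eta_1,\qquad 
\sum_p\beta_p\hat n_p=\sum_{A\ \rm hopping}\frac{\pi_A}2(\hat n_q-\hat n_p)(\sigma_p^{\rm ret}-\sigma_q^{\rm ret}).$$

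Here $\sigma_p^{\rm ret}$ equals $\sigma_{pp}$ if $p$ is retained and zero otherwise, and $\eta_1$ collects the changes of the hopping operators.

Put $\tau'_A=\tau_A-\beta_p$ for $A=\hat n_p$, and $\tau_A'=\tau_A$ for all other $A$. For the remaining observables set $t_A=\int\tau_A'$ and $\pi_A=|t_A|/\ell^3$. This is not circular, since $\beta_p$ involves only the hopping probabilities. All $\tau_A'$ obey (11), uniformly in $\ell$. The probability that a cell $\mathbf x$ is measured is therefore $\lesssim\langle d(\mathbf x)\rangle^{-\infty}$. This shows that $\eta_1$ is a layer, and it proves (iii).

*Choice of the set.* Assign each $A$ to the block $u(A)$ of one of its cells. Independently, each block proposes at most one of its observables, choosing $A$ with probability $2\pi_A$. By (14) these probabilities sum to at most $C/\ell\le1$.

A proposal is dropped if it shares a cell with another proposal. Given that $A$ is proposed, it survives with a probability $s_A\ge1-C/\ell^3\ge\frac12$. We accept a survivor with probability $1/(2s_A)$. Thus $A$ is measured with probability exactly $\pi_A$.

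*The pattern.* Suppose $A$ is measured with outcome $\alpha$. We fill block $u(A)$ with $\ell^3$ electrons if $\alpha t_A>0$ and with $\ell^3$ holes if $\alpha t_A<0$. All other blocks are set to $\Phi$. The charge of the block is $\ell^3(g_u\operatorname{sgn}(t_A)\,\alpha+g_u'\alpha^2)$, with fixed functions satisfying $\int g_u=1$ and $\int g_u'=0$.

The measured observables commute with each other and with $U$. Hence the first and second moments of $Y$ are those of the random operator

$$\hat Y=U^\dagger\hat\sigma_{\rm ret}U+\ell^3\sum_{A\ \rm measured}\big(g_{u(A)}\operatorname{sgn}(t_A)A+g'_{u(A)}A^2\big)$$

in the state $\omega$. Its average is

$$\mathbb E\hat Y=\chi'\hat\sigma+\eta,\qquad 
\eta=\eta_1+\sum_A\big(t_Ag_{u(A)}-\tau_A'\big)A+\sum_A|t_A|\,g'_{u(A)}A^2 .$$

Every coefficient in the last two sums is neutral and obeys (11), so $\eta$ is a layer. This proves (i) with $\nu=\omega(\eta)$.

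*Fluctuations.* Use the Hilbert seminorm $\|\rho\|^2=\omega(D_\kappa(\rho))$. The operator $\hat Y$ is a function of independent variables, one set for each block: its proposal, its acceptance coin and its angle. Adding or removing one measured observable changes $\hat Y$ by at most $C$ in this norm.

Resampling the variables of one block affects only its own observable and the proposals that overlap its old or new proposal. The number of those overlapping a given proposal is a sum of independent indicators of total mean at most $\frac12$. It therefore has a bounded second moment. The Efron-Stein inequality [18] states that

$$\mathbb E\|\hat Y-\mathbb E\hat Y\|^2\le\tfrac12\sum_u\mathbb E\|\hat Y-\hat Y^{(u)}\|^2,$$

where $\hat Y^{(u)}$ has block $u$ resampled. The right side is at most $CR^2$.

The fluctuation has no cross term with $\mathbb E\hat Y+\nu'$ on average. Statement (ii) now follows from (12) and (13), applied to the layer $\eta+\nu'$. ∎

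### E. Proof of Theorem 1

*Cutting.* Apply Lemma 4 with $\chi'=\chi$, and replace all cells outside the ball by the pattern or by $\Phi$. This gives a trial state on a ball whose radius exceeds $R$ by a constant. Its local terms contribute $|B|e_{\rm loc}+O(R^2)$, and its long-range energy is bounded by (ii) and (9). On a finite set of cells $H^\kappa_S=H_S+o(1)$. Restoring neutrality by Lemma 3, we obtain

$$E(B_{R+K})\le|B_R|\,[e_\kappa-F(R)]+CR^2+o(1). \tag{15}$$

*Implanting.* Apply Lemma 4 with $\chi'=1-\chi$. Reserve a second shell inside the first, and put the cells of the remaining ball $B_{R-K}$ in the neutral ground state of $H_{B_{R-K}}$. Let $\bar\sigma$ be the mean charge of that state. In the second shell put the pattern $\nu'$ of Lemma 2, for $V=v_0*\bar\sigma$ and the layer $\nu$ of (i). Up to $O(R^2)+o(1)$, the total energy of $\omega$ changes by at most the sum of four contributions.

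1. The local terms removed from the ball give $-|B|e_{\rm loc}$.
2. By (ii) and (9), the long-range energy of the exterior changes by at most
$$-\omega(D_\kappa(\hat\sigma,\chi\hat\sigma))+\tfrac12\omega(D_\kappa(\chi\hat\sigma))=-|B|\,[m+F(R)]+o(1).$$
3. The implanted state has energy $E(B_{R-K})$.
4. The implanted state is independent of the exterior, so the two interact only through their mean charges. The interaction is $D_\kappa(\bar q(1-\chi)+\nu+\nu',\bar\sigma)$.

In the last term the uniform charge $\bar q$ contributes nothing, because $\int\bar\sigma=0$. The part $-\bar q\chi$ contributes $o(1)$ by (8). The layers contribute at most $CR^2+o(1)$ by Lemma 2.

By the stability of $\omega$, the total change is nonnegative. Therefore

$$E(B_{R-K})\ge|B_R|\,[e_\kappa+F(R)]-CR^2-o(1). \tag{16}$$

*Averaging over radii.* Since $E$ decreases as the region grows, we may use the same $K$ in (15) and (16). Both $e_\kappa$ and $F$ are bounded. Shifting the radii gives, for all $R$ above a constant $R_0$,

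$$F(R+K)-\frac CR-o(1)\ \le\ \frac{E(B_R)}{|B_R|}-e_\kappa\ \le\ -F(R-K)+\frac CR+o(1). \tag{17}$$

In particular, $F(R+K)+F(R-K)\le C/R+o(1)$. Multiply by $R$ and integrate from $R_0$ to $L$. As $F$ is bounded, undoing the shifts costs $O(L)$, and

$$\int_0^LR\,F(R)\,dR\le CL+o(1).$$

The kernel $j$ oscillates, but its average is positive:

$$\int_0^LR\,j(2kR)\,dR=\frac3{4k^2}\Big(1-\frac{\sin2kL}{2kL}\Big)\ge\frac{cL^2}{1+k^2L^2}.$$

Since also $|j(2kL)|\le C/(1+k^2L^2)$, we conclude that

$$|F(L)|\le C\int\frac{\mu(d\mathbf k)}{1+k^2L^2}\le\frac CL+o(1).$$

Inserting this in (17) yields

$$\Big|\frac{E(B_R)}{|B_R|}-e_\kappa\Big|\le\frac CR+o(1).$$

Every limit point of $e_\kappa$ as $\kappa\to0$ thus lies within $C/R$ of $E(B_R)/|B_R|$, for every large $R$. Hence the limit $e$ exists and (6) holds. Small radii are covered by increasing $C$. ∎

The number $e$ is also the true variational minimum when the convergence factor is removed state by state. No translation-invariant state has a limiting energy below $e$, by the definition of $e_\kappa$. Conversely, $e_{\rm loc}$ converges uniformly in the state as $\kappa\to0$, while $m$ is continuous in the state and increases as $\kappa$ decreases. Any weak limit of the minimizers therefore attains $e$.

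### F. Proof of Theorem 2

Give each cell three real, orthonormal, spherically symmetric orbitals, supported close to its center and each taken with both spins. The first is doubly occupied in $\Phi$. By Newton's theorem, different cells interact only through their net charges $q_{\mathbf x}$.

Let $P_{\mathbf x}$ project on the reference state of the cell. Let $P'_{\mathbf x}$ project on the correlated state $(|2\!\uparrow2\!\downarrow\rangle+|3\!\uparrow3\!\downarrow\rangle)/\sqrt2$, and put $Z_{\mathbf x}=1-P_{\mathbf x}-P'_{\mathbf x}$. We choose $W$ so that

$$H=\frac12\sum_{\mathbf x\ne\mathbf y}\frac{q_{\mathbf x}q_{\mathbf y}}{|\mathbf x-\mathbf y|}+U_0\sum_{\mathbf x}Z_{\mathbf x}+H_1 ,$$

where $H_1$ is built from the projectors $P$ and $P'$.

Smearing each charge over a small sphere shows that the first term is at least $-c\sum q_{\mathbf x}^2\ge-16c\sum Z_{\mathbf x}$. With $U_0=16c+6$ we thus have

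$$H\ge6\sum Z_{\mathbf x}+H_1,$$

with equality on states in which all $Z_{\mathbf x}$ vanish.

In both examples $H_1\ge-6\sum P'_{\mathbf x}$, and this makes $\Phi$ a lowest determinant. Indeed, the state of one cell in any determinant is a mixture of determinants. The projection of a two-electron determinant on orbitals 2 and 3 is again a multiple of a determinant, and it has at most half of its weight in the correlated state. Hence $\langle P'_{\mathbf x}\rangle\le\langle Z_{\mathbf x}\rangle$, and every determinant has $\langle H\rangle\ge0$.

(a) With $\mathbf a$ a primitive lattice vector, take

$$H_1=-\sum P'_{\mathbf x}+2\sum P'_{\mathbf x}P'_{\mathbf x+\mathbf a}.$$

The energy $E(S)$ is additive over the maximal segments of $S$ along $\mathbf a$. A segment of $n$ cells has energy $E_n=-\lceil n/2\rceil$. Only segments have nonzero increments, and these are $E_n-2E_{n-1}+E_{n-2}=(-1)^n$, with $E_0=E_{-1}=0$. There is one segment of each length per cell, so (3) reads $-1+1-1+\cdots$. The weighted sums (4) converge to the correct value $-\frac12$.

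(b) Take

$$H_1=-\delta\sum P'_{\mathbf x}+\sum_{\langle\mathbf x\mathbf y\rangle}\big(P_{\mathbf x}P'_{\mathbf y}+P'_{\mathbf x}P_{\mathbf y}\big),\qquad0\le\delta\le6n^{-1/3}.$$

The projectors commute, so we may consider a definite set $T$ of cells with $P'=1$. Every nearest-neighbor bond leaving $T$ costs at least one unit, either through $H_1$ or through the term $6Z$. By the lattice isoperimetric inequality there are at least $6|T|^{2/3}$ such bonds. The energy is therefore at least $6|T|^{2/3}-\delta|T|$, which is nonnegative for $|T|\le n$.

Thus $E(S)=0$ and $\Delta\epsilon_S=0$ whenever $|S|\le n$, for every allowed $\delta$. On the other hand, $H\ge-\delta$ per cell, and a large ball filled with correlated cells attains this value up to a surface term. Theorem 1 gives $e=-\delta$. The choices $\delta=0$ and $\delta=6n^{-1/3}$ prove the claim. ∎

## IV. CONCLUSIONS AND FUTURE DIRECTIONS

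The frozen-environment approach of Ref. [3] converges to the exact correlation energy of the infinite crystal once its increments are summed with the weights (4). The guarantee holds to all orders in the full Coulomb interaction. It applies to LiH, to covalent and polar solids, and to systems with no gap. Accuracy $\delta$ per cell requires full-CI calculations on $O(\delta^{-3})$ cells. Theorem 2 shows that, for the class (2) as a whole, no treatment of the increments can manage with fewer. It also shows that small low-order increments are not by themselves evidence of convergence.

The result has limits. The energy $e$ is exact within the chosen basis, and we have not studied the complete-basis limit. We have not optimized the constant $C$, and we do not offer it as a practical error bar. The examples of Theorem 2 use a model interaction $W$, so they do not exclude faster convergence for a particular material. Nor do we prove that the unweighted series converges for LiH.

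Two extensions seem natural. The first is to regions with flat faces, as used in cluster extrapolations [4]; Lemma 1 and the average over radii rely on the spherical shape. The second is a checkable condition on an insulator under which the exact energy converges at the inverse-volume rate known for approximate theories [9,10].
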